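\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\Large \bf A short proof of stability for steady vortex pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}{\bf Abstract}\end{center}

We give a short proof of the theorem of Burton, Nussenzveig Lopes and Lopes
Filho on the orbital stability of vortex pairs that maximize energy minus a
multiple of impulse among rearrangements. The vorticity that matters lies
above a subset of the axis of bounded length. Closing the gaps in this subset
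moves the problem into a fixed square, where the energy is weakly continuous.
Neither concentration-compactness nor symmetrization is needed. The argument
also removes the original bound on the area of the perturbed vortex, and gives
the conclusion in a stronger norm.

\section{Introduction.}

A steady vortex pair is a planar Euler flow in which two mirror-image regions
of opposite vorticity travel along their axis of symmetry without change of
form. Following ideas of Kelvin \cite{Kelvin}, Arnol$'$d \cite{Arnold} and
Benjamin \cite{Benjamin}, such flows can be found by maximizing kinetic energy
minus a multiple of impulse over the rearrangements of a given vorticity in a
half-plane; see Burton \cite{B88}. Burton, Nussenzveig Lopes \& Lopes Filho
\cite{BNL} proved that the set of maximizers is orbitally stable, provided
that every maximizer over the weak closure of the rearrangements is itself a
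rearrangement.

The difficulty is to show that maximizing sequences are compact up to
translation. In \cite{BNL} this is done with Lions' concentration-compactness
lemma \cite{Lions}. Vanishing and dichotomy are excluded separately, with the
help of Steiner symmetrization, Riesz's inequality, decay estimates from
\cite{B88} and Douglas's theory of the weak closure \cite{Douglas}.
Concentration-compactness is also the method of the later stability theorems
for pairs with prescribed impulse \cite{B21}, for Lamb's dipole \cite{AC,ACJ}
and for Sadovskii vortices \cite{ACJSW}. For Lamb's dipole, which is explicit
and is not covered by \cite{BNL}, there is also a quantitative Lyapunov
argument \cite{LSZ}.

The present paper replaces this machinery by one change of variables. We show
that the region where the induced stream function is comparable to, or larger
than, that of the uniform flow has bounded height, and that its projection on
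the axis has bounded length. We discard the vorticity outside the columns over
this projection and slide the columns together. Neither step lowers the
functional, and the result lies in a fixed square, where a weak limit of a
maximizing sequence is a maximizer. The sliding therefore gains nothing in the
limit, and this forces it to be asymptotically a translation. Beyond textbook
analysis, the only result we quote is the DiPerna--Lions theorem on linear
transport, which \cite{BNL} also uses and which plays no part in the
compactness argument.

Several ingredients are borrowed. From \cite{BNL} come the removal of
vorticity where the stream function is small, the gain of energy when distant
pieces are brought together, and the use of the $2$-norm to pass from weak to
strong convergence. Transporting a maximizer by the perturbed flow goes back to
\cite{B05}. Burton \cite{B21} treats sequences that only approach the
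constraint set, and bounds the far field by the impulse as we do. Proving
convergence first for a rearranged sequence, and then for the original one
through near-equality of the energies, is the scheme of Burchard \& Guo
\cite{BG}. Bounding the projections of a set and then relocating its pieces is
a device of spectral shape optimization \cite{MP,BM}. What appears to be new
is the projection estimate of Lemma \ref{projection} and its use in Lemma
\ref{gaps}. Section \ref{Defs} states the results.

\section{Notation and Definitions.}\label{Defs}

Let $\Pi=\bbR\times(0,\infty)$, and write $|\cdot|$ for Lebesgue measure on
the line or the plane. The Dirichlet Green's function of $-\Delta$ in $\Pi$ is
\begin{equation}\label{green}
G(x,y)=\frac{1}{4\pi}\log\left(1+\frac{4x_2y_2}{|x-y|^2}\right).
\end{equation}
For fixed $x_2$ and $y_2$ it is a strictly decreasing function of
$|x_1-y_1|$. A vorticity $\xi$ has stream function, energy and impulse
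\[
\GG\xi(x)=\int_\Pi G(x,y)\xi(y)\rd y,\qquad
E(\xi)=\frac12\int_\Pi\xi\,\GG\xi,\qquad
I(\xi)=\int_\Pi x_2\,\xi .
\]
As in \cite{BNL}, we use the norms
\[
\|\xi\|_X=\|\xi\|_2+I(|\xi|),\qquad \|\xi\|_Y=\|\xi\|_2+|I(\xi)|,
\]
so that the associated distances satisfy $\dist_2\le\dist_Y\le\dist_X$.

Throughout, $\lambda>0$ is fixed, and $\zeta_0\in L^2(\Pi)$ is a fixed
non-negative function with $0<|\{\zeta_0>0\}|<\infty$. Let $\RR$ be the set of
its {\em rearrangements}, that is, of functions $\zeta\ge0$ on $\Pi$ with
$|\{\zeta>\alpha\}|=|\{\zeta_0>\alpha\}|$ for all $\alpha>0$. Let $\WW$ be the
weak closure of $\RR$ in $L^2(\Pi)$. Every $\zeta\in\WW$ satisfies
\begin{equation}\label{Wbounds}
\zeta\ge0,\qquad \|\zeta\|_1\le\|\zeta_0\|_1,\qquad
\|\zeta\|_2\le\|\zeta_0\|_2,
\end{equation}
because these conditions define a closed convex subset of $L^2(\Pi)$. Put
\[
F=E-\lambda I,\qquad S_\lambda=\sup_{\WW}F,\qquad
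\Sigma_\lambda=\{\zeta\in\WW\mid F(\zeta)=S_\lambda\},
\]
where $F(\zeta)=-\infty$ if $I(\zeta)=\infty$. The set $\Sigma_\lambda$ is
invariant under $x_1$-translations. Translating $\zeta_0$ to infinity shows
that $0\in\WW$, so $S_\lambda\ge0$.

\begin{definition}
Let $2<p\le\infty$ and let $J$ be a time interval containing $0$, such as
$[0,\infty)$ or $\bbR$. An {\em $L^p$-regular solution} is a distributional
solution $\omega\in L^\infty_{\rm loc}(J,L^1(\Pi)\cap L^p(\Pi))$ of
\[
\partial_t\omega+\mathrm{div}(\omega u)=0,\qquad
u=\lambda e_1+\nabla^\perp\GG\omega,
\]
along which $E$ and $I$ are constant. Here
$\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$, and $\omega(t)$ refers, as
usual, to the representative that is weakly continuous in time.
\end{definition}

We shall prove the following form of the main theorem of \cite{BNL}.

\begin{theorem}\label{thm1} {\bf (Stability Theorem.)}
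Let $2<p\le\infty$ and suppose $\emptyset\ne\Sigma_\lambda\subset\RR$. Then to
each $\epsilon>0$ there corresponds $\delta>0$ such that every $L^p$-regular
solution with $\omega(0)\ge0$ and $\dist_Y(\omega(0),\Sigma_\lambda)<\delta$
satisfies
\[
\dist_X(\omega(t),\Sigma_\lambda)<\epsilon\qquad\mbox{for all }t\in J .
\]
\end{theorem}

\noindent
It rests on a statement in which time does not appear.

\begin{theorem}\label{thm2} {\bf (Compactness Theorem.)}
Suppose $\Sigma_\lambda\subset\RR$. Let $\{\omega_n\}$ be a sequence of
non-negative functions, bounded in $\|\cdot\|_X$, with
\[
\dist_2(\omega_n,\WW)\to0,\qquad \liminf_{n\to\infty}F(\omega_n)\ge S_\lambda .
\]
Then there are real numbers $c_n$ such that a subsequence of
$\{\omega_n(\cdot+c_ne_1)\}$ converges in $\|\cdot\|_X$ to an element of
$\Sigma_\lambda$.
\end{theorem}

\noindent{\bf Remarks.}
Theorem \ref{thm1} contains \cite[Theorem 1]{BNL}. That theorem assumes in
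addition that $\zeta_0\in L^p$ and $|\{\omega(0)>0\}|<A$, allows $\delta$ to
depend on $A$, and concludes with $\dist_2$ in place of $\dist_X$. Theorem
\ref{thm1} also contains \cite[Theorem 3]{BNL}, which concludes with $\dist_Y$
when $\omega(0)$ lies above a maximizer.

To interpret the result, recall from \cite[Theorem 2(iv) and Lemma 10]{BNL}
that, for $\zeta_0\in L^p$, the maximizers in Theorem \ref{thm1} are steady
vortex pairs and the hypothesis holds for all small $\lambda$. We do not use
or reprove these two facts.

\section{Closing the gaps and Theorem \ref{thm2}.}

Write $\rho=|x-y|$. Since $y_2\le x_2+\rho$, we have
$G\le(2\pi)^{-1}\log(1+2x_2/\rho)$. Applying $\log(1+s)\le\min\{s,\sqrt s\}$
to \eqref{green} and to this inequality gives
\begin{equation}\label{Gbounds}
G(x,y)\le\frac{x_2y_2}{\rho^2},\qquad
G(x,y)\le\frac{x_2}{\rho},\qquad
G(x,y)\le\sqrt{\frac{x_2}{\rho}} .
\end{equation}
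By the third bound, $G\in L^2(Q\times Q)$ for every square $Q\subset\Pi$.
Hence $\GG$ is a Hilbert--Schmidt operator on $L^2(Q)$, and $F$ is finite and
weakly sequentially continuous on $L^2(Q)$. Also, as $G$ is positive and
symmetric, expanding the quadratic form gives
\begin{equation}\label{remove}
E(\xi)\le E(\xi-h)+\int_\Pi h\,\GG\xi\qquad\mbox{whenever }0\le h\le\xi .
\end{equation}

\begin{lemma}\label{projection} {\bf (Bounded projection.)}
For each $M>0$ there exists $L>0$ with the following property. If $\omega\ge0$
and $\|\omega\|_X\le M$, then there is a measurable set $P\subset\bbR$ with
$|P|=L$ such that
\begin{equation}\label{outside}
\GG\omega(x)\le\tfrac12\lambda x_2\qquad
\mbox{for all }x\in\Pi\setminus\big(P\times(0,L)\big).
\end{equation}
\end{lemma}

\begin{proof}
Take $R=2\sqrt{M/\lambda}$ and $L=256\pi RM^2/\lambda^2$. By the first bound
in \eqref{Gbounds}, the region $\rho\ge R$ contributes at most
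$x_2I(\omega)/R^2\le\lambda x_2/4$ to $\GG\omega(x)$. Let $N(x)$ be the
contribution of the region $\rho<R$. The third bound and the Cauchy--Schwarz
inequality give
\[
N(x)\le M\sqrt{2\pi Rx_2}\le\lambda x_2/4\qquad\mbox{if }x_2\ge L .
\]
Next use the second bound, and apply Cauchy--Schwarz in the variable $y_2$
alone. Since $\int_\bbR\rho^{-2}\rd y_2=\pi/|x_1-y_1|$, we get
$N(x)\le x_2\,(k*g)(x_1)$ for all $x\in\Pi$, where
\[
k(r)=\sqrt{\pi/|r|}\;1_{(-R,R)}(r),\qquad
g(r)=\|\omega(r,\cdot)\|_{L^2(0,\infty)} .
\]
By Young's inequality, $\|k*g\|_2\le\|k\|_1\|g\|_2\le4M\sqrt{\pi R}$. By
Chebyshev's inequality, the set $\{k*g>\lambda/4\}$ therefore has measure at
most $L$. Let $P$ be any set of measure $L$ containing it.
\end{proof}

Given $P\subset\bbR$ with $|P|=L$, put $U=P\times(0,L)$ and
$Q=(0,L)\times(0,L)$. The function $\tau(r)=|P\cap(-\infty,r]|$ is
non-decreasing and $1$-Lipschitz, with limits $0$ at $-\infty$ and $L$ at
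$+\infty$. For $x\in Q$ define
\[
s(x_1)=\min\{r\mid\tau(r)=x_1\},\qquad \sigma(x)=(s(x_1),x_2).
\]
Then $s$ is increasing, and $s(x_1)\le r$ exactly when $x_1\le\tau(r)$. Thus
$|\{s\le r\}|=\tau(r)$ for every $r$, which shows that $\sigma$ carries
Lebesgue measure on $Q$ to Lebesgue measure on $U$. The Lipschitz bound gives
$|s(x_1)-s(y_1)|\ge|x_1-y_1|$, so
\[
D(x,y):=G(x,y)-G(\sigma(x),\sigma(y))\ge0\qquad(x,y\in Q,\ x\ne y).
\]
Let $T\xi$ equal $\xi\circ\sigma$ on $Q$ and $0$ elsewhere. In words, $T\xi$
is $\xi1_U$ with its columns pushed together. In particular $T\xi$ and
$\xi1_U$ are equimeasurable, and $T$ is a linear contraction of $L^2(\Pi)$.

\begin{lemma}\label{gaps} {\bf (Closing the gaps.)}\\
{\rm (i)} $T$ maps $\WW$ into $\WW$.\\
{\rm (ii)} If $\omega$ and $P$ are as in Lemma \ref{projection},
$\eta=T\omega$ and $h=\omega1_{\Pi\setminus U}$, then
\begin{equation}\label{key}
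F(\eta)\ \ge\ F(\omega)+\frac\lambda2I(h)
+\frac12\int_Q\int_Q D(x,y)\eta(x)\eta(y)\rd x\rd y .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\zeta\in\RR$, and let $\beta_m$ be $\zeta1_{\Pi\setminus U}$
translated upwards through a distance $m\ge L$. Then $\beta_m$ vanishes on
$Q$, so $T\zeta+\beta_m\in\RR$. Since $\beta_m\to0$ weakly as $m\to\infty$, we
have $T\zeta\in\WW$. Being bounded and linear, $T$ is weakly continuous, and
(i) follows.

(ii) By \eqref{remove} and \eqref{outside},
$E(\omega)\le E(\omega1_U)+\frac12\lambda I(h)$. Changing variables by
$\sigma$, which preserves heights, gives $I(\omega)=I(\eta)+I(h)$ and
\[
E(\omega1_U)=E(\eta)-\frac12\int_Q\int_Q D(x,y)\eta(x)\eta(y)\rd x\rd y .
\]
Together these three relations give \eqref{key}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
Apply the two lemmas to each $\omega_n$, with the same $L$, and denote the
resulting objects by $U_n$, $s_n$, $\sigma_n$, $D_n$, $\eta_n$ and $h_n$. We
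pass to subsequences without relabelling.

The $\eta_n$ are bounded in $L^2(Q)$, so we may suppose $\eta_n\to\eta$
weakly. By Lemma \ref{gaps}(i),
$\dist_2(\eta_n,\WW)\le\dist_2(\omega_n,\WW)\to0$, so $\eta\in\WW$. Weak
continuity of $F$ on $L^2(Q)$ and \eqref{key} give
\[
S_\lambda\ge F(\eta)=\lim F(\eta_n)\ge\liminf F(\omega_n)\ge S_\lambda .
\]
Hence $\eta\in\Sigma_\lambda\subset\RR$, and the last two terms of \eqref{key}
tend to zero:
\begin{equation}\label{nogain}
I(h_n)\to0,\qquad
\int_Q\int_Q D_n(x,y)\eta_n(x)\eta_n(y)\rd x\rd y\to0 .
\end{equation}
Moreover, by \eqref{Wbounds},
\[
\limsup\big(\|\eta_n\|_2^2+\|h_n\|_2^2\big)=\limsup\|\omega_n\|_2^2
\le\|\zeta_0\|_2^2=\|\eta\|_2^2\le\liminf\|\eta_n\|_2^2 .
\]
So $\eta_n\to\eta$ strongly in $L^2$, and $\|h_n\|_X\to0$.

We now show that $\sigma_n$ is asymptotically a translation on the set
$\Omega=\{\eta>0\}$, which has positive measure. We may suppose that
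$\eta_n\to\eta$ a.e.\ and that the non-negative integrand in \eqref{nogain}
tends to zero a.e. Then $D_n\to0$ a.e.\ on $\Omega\times\Omega$. Since $G$ is
strictly decreasing in $|x_1-y_1|$ and $s_n$ is increasing, it follows that
\[
s_n(x_1)-s_n(y_1)\to x_1-y_1\qquad
\mbox{for a.e.\ }(x,y)\in\Omega\times\Omega .
\]
By Fubini's theorem we can fix $y\in\Omega$ such that this holds for a.e.\
$x\in\Omega$. With $c_n=s_n(y_1)-y_1$, it says that
$\sigma_n(x)-c_ne_1\to x$ for a.e.\ $x\in\Omega$.

Put $\xi_n=(\omega_n1_{U_n})(\cdot+c_ne_1)$. For $\varphi\in C_c(\Pi)$, the
strong convergence of $\eta_n$ and dominated convergence yield
\[
\int_\Pi\xi_n\varphi=\int_Q\eta_n(x)\,\varphi(\sigma_n(x)-c_ne_1)\rd x
\to\int_Q\eta\varphi .
\]
As $\|\xi_n\|_2=\|\eta_n\|_2\to\|\eta\|_2$, we deduce that $\xi_n\to\eta$ in
$L^2$. The difference $\xi_n-\eta$ vanishes outside a subset of
$\bbR\times(0,L)$ of area at most $2L^2$, so
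$I(|\xi_n-\eta|)\le\sqrt2L^2\|\xi_n-\eta\|_2$. Therefore
\[
\|\omega_n(\cdot+c_ne_1)-\eta\|_X\le\|\xi_n-\eta\|_X+\|h_n\|_X\to0,
\]
as required. \hfill\qedsymbol

\section{Initial data, Transport and Theorem \ref{thm1}.}

It remains to verify the hypotheses of Theorem \ref{thm2} along perturbed
flows.

\begin{lemma}\label{initial}
If $\omega_n\ge0$ and $\dist_Y(\omega_n,\Sigma_\lambda)\to0$, then
$\limsup I(\omega_n)<\infty$ and $\liminf F(\omega_n)\ge S_\lambda$.
\end{lemma}

\begin{proof}
Let $\zeta\in\WW$ have finite impulse. Use the third bound in \eqref{Gbounds}
and split the integral at $\rho=1$. With \eqref{Wbounds}, this gives
$\GG\zeta(x)\le C\sqrt{x_2}$, where
$C=\sqrt{2\pi}\|\zeta_0\|_2+\|\zeta_0\|_1$. By Cauchy--Schwarz,
\begin{equation}\label{sqrt}
\int_\Pi h\,\GG\zeta\le C\|h\|_1^{1/2}I(\zeta)^{1/2}
\qquad\mbox{whenever }0\le h\le\zeta .
\end{equation}
The choice $h=\zeta$ shows that
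\begin{equation}\label{coercive}
F(\zeta)\le C\|\zeta_0\|_1^{1/2}I(\zeta)^{1/2}-\lambda I(\zeta).
\end{equation}
Since $S_\lambda\ge0$, it follows that $I$ is bounded on $\Sigma_\lambda$.

Choose $\zeta_n\in\Sigma_\lambda$ ($n\ge1$) with
$\|\omega_n-\zeta_n\|_Y\to0$. Then $I(\omega_n)=I(\zeta_n)+o(1)$, which proves
the first assertion. Let $h_n=(\zeta_n-\omega_n)_+$. Then
$0\le h_n\le\zeta_n$, so
$\|h_n\|_1\le|\{\zeta_0>0\}|^{1/2}\|h_n\|_2\to0$. Since
$\omega_n\ge\zeta_n-h_n\ge0$, inequalities \eqref{remove} and \eqref{sqrt}
give
\[
E(\omega_n)\ge E(\zeta_n-h_n)\ge E(\zeta_n)-o(1).
\]
Hence $F(\omega_n)\ge F(\zeta_n)-o(1)=S_\lambda-o(1)$.
\end{proof}

We quote the following result of DiPerna \& Lions
\cite[Sections II and III]{DL}.

\begin{quote}
Let $J'$ be a compact interval containing $0$, and let $u$ be a bounded,
divergence-free vector field on $J'\times\bbR^2$ belonging to
$L^1(J',W^{1,2}_{\rm loc}(\bbR^2))$. Then there are maps
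$\Phi_t:\bbR^2\to\bbR^2$, $t\in J'$, which preserve Lebesgue measure and have
the following property. For $q\in\{2,\infty\}$ and $f_0\in L^q(\bbR^2)$, the
function $f(t)=f_0\circ\Phi_t$ belongs to $C(J',L^2_{\rm loc}(\bbR^2))$ and is
the only distributional solution in $L^\infty(J',L^q(\bbR^2))$ of
$\partial_tf+\mathrm{div}(fu)=0$ with initial value $f_0$.
\end{quote}

\noindent
The next lemma is the counterpart of \cite[Lemma 11]{BNL}.

\begin{lemma}\label{transport}
If $\omega$ is an $L^p$-regular solution with $\omega(0)\ge0$, then
$\omega(t)\ge0$ and $\dist_2(\omega(t),\RR)\le\dist_2(\omega(0),\RR)$ for all
$t\in J$.
\end{lemma}

\begin{proof}
Work on a compact interval $J'\subset J$ containing $0$. Extend $u$ to
$\bbR^2$ as $\lambda e_1+K*\widetilde\omega$, where $\widetilde\omega$ is the
extension of $\omega$ that is odd in $x_2$ and
$K=-(2\pi)^{-1}\nabla^\perp\log|x|$. This field is divergence-free, and is
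bounded by H\"older's inequality because $p>2$. By Plancherel's theorem,
$\nabla u\in L^\infty(J',L^2(\bbR^2))$. So the quoted result applies. Since
$u_2$ is odd in $x_2$, Hardy's inequality also gives
$u_2/x_2\in L^\infty(J',L^2(\Pi))$.

Both $f=\omega$ and $f=1$ solve $\partial_tf+\mathrm{div}(fu)=0$ in $\Pi$, and
their extensions by zero solve it in $\bbR^2$. Indeed, multiply a test
function $\varphi(t,x)$ by $\chi(x_2/\theta)$, where $\chi$ is smooth,
vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. The term
containing $\chi'$ is bounded by a constant times
\[
\int_{J'}\int_{0<x_2<\theta}|f\varphi|\,\frac{|u_2|}{x_2}\rd x\rd t,
\]
which tends to zero with $\theta$.

Hence $\omega(t)=\omega(0)\circ\Phi_t\ge0$ and $1_\Pi=1_\Pi\circ\Phi_t$ a.e.,
all functions being extended by zero. For any $\zeta\in\RR$ we thus have
$\zeta\circ\Phi_t\in\RR$ and
$\|\omega(t)-\zeta\circ\Phi_t\|_2=\|\omega(0)-\zeta\|_2$.
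\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
If the theorem fails, there are $\epsilon>0$, $L^p$-regular solutions
$\omega^n$ with $\omega^n(0)\ge0$, and times $t_n$ such that
\[
\dist_Y(\omega^n(0),\Sigma_\lambda)<1/n,\qquad
\dist_X(\omega^n(t_n),\Sigma_\lambda)\ge\epsilon .
\]
Put $\omega_n=\omega^n(t_n)$. Since $\Sigma_\lambda\subset\RR$, Lemma
\ref{transport} shows that $\omega_n\ge0$ and $\dist_2(\omega_n,\RR)\to0$. In
particular $\|\omega_n\|_2$ is bounded. By Lemma \ref{initial} applied to
$\omega^n(0)$, and the conservation of $E$ and $I$, the sequence $I(\omega_n)$
is bounded and $\liminf F(\omega_n)\ge S_\lambda$. Theorem \ref{thm2} and the
translation invariance of $\Sigma_\lambda$ now give
$\dist_X(\omega_n,\Sigma_\lambda)\to0$ along a subsequence, a contradiction.
\hfill\qedsymbol

\section{Further Remarks.}

By \eqref{Wbounds} and \eqref{coercive}, every maximizing sequence in $\WW$ is
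bounded in $\|\cdot\|_X$ once finitely many terms are dropped. Theorem
\ref{thm2} therefore gives parts (i)--(iii) of the Maximization Theorem
\cite[Theorem 2]{BNL}, including the existence of a maximizer, and does so for
all maximizing sequences in $\WW$.

The $L^1$ and $L^p$ norms of the perturbed vorticity enter only through Lemma
\ref{transport}, and $\delta$ does not depend on them. Abe, Choi \& Jeong
\cite{ACJ} proved stability of Lamb's dipole in the same pair of norms without
assuming finite mass, and asked whether that assumption can be dropped for
other pairs. The proof of Theorem \ref{thm1} applies to any evolution, of
finite mass or not, that conserves $E$ and $I$ and satisfies the conclusion of
Lemma \ref{transport}. We do not address the existence of such evolutions for
data of infinite mass.

As in \cite{BNL}, what is proved stable is the whole set $\Sigma_\lambda$,
under non-negative perturbations in the half-plane. The argument does not
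decide whether $\Sigma_\lambda$ consists of the translates of one function.

\begin{thebibliography}{99}

\bibitem{AC}
{\sc K. Abe and K. Choi.}
Stability of Lamb dipoles.
{\em Arch. Rational Mech. Anal.} {\bf 244}, 877--917 (2022).

\bibitem{ACJ}
{\sc K. Abe, K. Choi and I.-J. Jeong.}
Stability of Lamb dipoles for odd-symmetric and non-negative initial
disturbances without the finite mass condition.
arXiv:2510.00539 (2025).

\bibitem{ACJSW}
{\sc K. Abe, K. Choi, I.-J. Jeong, Y.-J. Sim and K. Woo.}
Existence and stability of Sadovskii vortices: from patch to smooth vortices.
arXiv:2507.00910 (2025).

\bibitem{Arnold}
{\sc V.I. Arnol$'$d.}
Conditions for nonlinear stability of stationary plane curvilinear flows of an
ideal fluid.
{\em Soviet Math. Dokl.} {\bf 6}, 773--777 (1965).

\bibitem{Benjamin}
{\sc T.B. Benjamin.}
The alliance of practical and analytical insights into the nonlinear problems
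of fluid mechanics.
Lecture Notes in Mathematics {\bf 503}, 8--29. Springer, Berlin, 1976.

\bibitem{BM}
{\sc D. Bucur and D. Mazzoleni.}
A surgery result for the spectrum of the Dirichlet Laplacian.
arXiv:1410.5179 (2014).

\bibitem{BG}
{\sc A. Burchard and Y. Guo.}
Compactness via symmetrization.
{\em J. Funct. Anal.} {\bf 214}, 40--73 (2004).

\bibitem{B88}
{\sc G.R. Burton.}
Steady symmetric vortex pairs and rearrangements.
{\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 108}, 269--290 (1988).

\bibitem{B05}
{\sc G.R. Burton.}
Global nonlinear stability for steady ideal fluid flow in bounded planar
domains.
{\em Arch. Rational Mech. Anal.} {\bf 176}, 149--163 (2005).

\bibitem{B21}
{\sc G.R. Burton.}
Compactness and stability for planar vortex-pairs with prescribed impulse.
{\em J. Differential Equations} {\bf 270}, 547--572 (2021).

\bibitem{BNL}
{\sc G.R. Burton, H.J. Nussenzveig Lopes and M.C. Lopes Filho.}
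Nonlinear stability for steady vortex pairs.
{\em Commun. Math. Phys.} {\bf 324}, 445--463 (2013).
Results are numbered as in arXiv:1206.5329.

\bibitem{DL}
{\sc R.J. DiPerna and P.-L. Lions.}
Ordinary differential equations, transport theory and Sobolev spaces.
{\em Invent. Math.} {\bf 98}, 511--547 (1989).

\bibitem{Douglas}
{\sc R.J. Douglas.}
Rearrangements of functions on unbounded domains.
{\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 124}, 621--644 (1994).

\bibitem{LSZ}
{\sc Z. Li, P. Song and T. Zhou.}
On the stability of Lamb-Chaplygin dipole for the 2D Euler equation.
arXiv:2605.01491 (2026).

\bibitem{Lions}
{\sc P.-L. Lions.}
The concentration-compactness principle in the calculus of variations. The
locally compact case. I.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1}, 109--145 (1984).

\bibitem{MP}
{\sc D. Mazzoleni and A. Pratelli.}
Existence of minimizers for spectral problems.
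{\em J. Math. Pures Appl.} {\bf 100}, 433--453 (2013).

\bibitem{Kelvin}
{\sc W. Thomson (Lord Kelvin).}
Maximum and minimum energy in vortex motion.
{\em Nature} {\bf 22}, 618--620 (1880).

\end{thebibliography}

\end{document}
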